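\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title[Fine scales of decay by a recursion]{Fine scales of decay of operator semigroups by an elementary recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Batty, Chill and Tomilov on decay rates of bounded Hilbert space semigroups, in the sharp form due to Rozendaal, Seifert and Stahn. One integration by parts and Plancherel's theorem yield a linear recursion for the norms in question, and the rate follows by induction. The same recursion treats a singularity of the resolvent at zero, and it gives a Katznelson--Tzafriri theorem for measures without spectral synthesis.
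\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Consider the Cauchy problem
\[
\dot u(t)+Au(t)=0\quad (t\ge0),\qquad u(0)=x,
\]
where $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ and $\sigma(A)\cap i\R$ is empty. The uniform rate of decay of its classical solutions is measured by $\|T(t)A^{-1}\|$. In applications such as damped wave equations one usually knows a bound $\|(is+A)^{-1}\|\le M(|s|)$, and one wants to turn it into a rate.

Batty and Duyckaerts \cite{BD} did this on arbitrary Banach spaces. Their rate differs by a logarithmic correction from $1/M^{-1}(t)$, which is the best one can expect. Borichev and Tomilov \cite{BT} removed the correction on Hilbert spaces when $M$ is a power. Batty, Chill and Tomilov \cite{BCT} then treated the finer scale of regularly varying functions; see \cite{CST} for a survey. The model form of their main theorem is as follows.

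\begin{theorem}\label{thm.log}
Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space, with $\sigma(A)\cap i\R=\emptyset$. For $\alpha>0$ and $\beta\in\R$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\|(is+A)^{-1}\|=\O\big(|s|^\alpha(\log|s|)^{-\beta}\big)$ as $|s|\to\infty$;
\item $\|T(t)A^{-1}\|=\O\big(t^{-1/\alpha}(\log t)^{-\beta/\alpha}\big)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

For $\beta\ge0$ this is \cite[Theorem 1.3(a)]{BCT}. For $\beta<0$, part (b) of that theorem derives (ii) from (i) with an extra factor $(\log t)^\varepsilon$. The upper bounds come from \cite[Theorems 5.6 and 5.12]{BCT}, where the power of the logarithm is replaced by a monotone slowly varying function, and the proofs rest on the functional calculus of complete Bernstein functions.

Rozendaal, Seifert and Stahn \cite{RSS} removed the extra factor and enlarged the class of rates. A function $M:[1,\infty)\to(0,\infty)$ has \emph{positive increase} if there are $C_0,\delta>0$ such that
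\begin{equation}\label{pi}
M(r)\le C_0\,(r/R)^\delta M(R),\qquad 1\le r\le R .
\end{equation}
We state their result \cite[Theorem 3.2]{RSS} in a form which needs no inverse function. For continuous increasing $M$ one may take $g=M^{-1}$.

\begin{theorem}\label{thm.main}
Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space, with $\sigma(A)\cap i\R=\emptyset$. Assume that $\|(is+A)^{-1}\|=\O(M(|s|))$ as $|s|\to\infty$, where $M$ has positive increase. If $g$ is any function such that
\begin{equation}\label{g}
g(t)\to\infty\quad\text{and}\quad M(g(t))=\O(t),\qquad t\to\infty,
\end{equation}
then $\|T(t)A^{-1}\|=\O(1/g(t))$ as $t\to\infty$.
\end{theorem}

The purpose of this paper is to give a simpler proof of these theorems. The whole proof of Theorem \ref{thm.main} consists of Lemma \ref{lem.step}, Proposition \ref{prop.iter} and the few lines of Subsection \ref{ss.upper}. Beyond the basic properties of generators, it uses only Plancherel's theorem. Theorem \ref{thm.log} and its versions for slowly varying functions are deduced in Corollary \ref{cor.rv}. In Section \ref{s.zero} the same argument gives the corresponding rates when the resolvent is also allowed to be singular at zero. It also removes the assumption of spectral synthesis from \cite[Theorem 6.14]{BCT}.

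\subsection{Strategy}
Let $N(t)=\|T(t)A^{-1}\|$ and $R\ge1$. At frequencies $|s|\le R$ the resolvent is $\O(M(R))$. At frequencies $|s|>R$ we do not use the resolvent at all, but accept an error of size $1/R$. Plancherel's theorem, applied to a piece of an orbit, turns this into
\[
N\big(t+CM(R)\big)\le \tfrac14N(t)+\frac CR .
\]
So if $N$ is already of size $2/R$, a further time $CM(R)$ brings it down to size $1/R$. We apply this with $R=2,4,8,\dots$ and add up the times. Under \eqref{pi} the sum is comparable to its last term, which is why no logarithm appears.

The simplest earlier proof known to us is that of \cite{RSS}, which also relies on Plancherel's theorem and a frequency threshold $R$, and which develops an idea from \cite[Theorem 4.7]{BCT}. It obtains the final bound in a single step. For this it multiplies the orbit by $t^n$, with $n$ depending on $\delta$, and splits the result by convolution with a band-limited kernel. One part is estimated through a sequence of iterated primitives. The other is identified, by a limit from the right half-plane, as the output of a Fourier multiplier involving the $n$th power of the resolvent. The recursion makes all of these steps unnecessary. It also avoids the fractional powers and the complex analysis of \cite{BT,BCT}.

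The ingredients have precedents. Cutting off an orbit in time before applying Plancherel's theorem is the method of Helffer and Sj\"ostrand \cite{HS} and of Wei \cite{Wei} for the Gearhart--Pr\"uss theorem. Burq and Zworski \cite{BZ} and Miller \cite{Mi} use it to derive observability from resolvent inequalities. Lemma \ref{lem.step} is that argument with a remainder term. Inequalities with a small remainder in a stronger norm have been used to obtain decay rates by R\"ockner and Wang \cite{RW} for Markov semigroups, and by Phung \cite{Ph}, who iterates one in time for a damped wave equation. Our contribution is the observation that a resolvent bound gives such an inequality directly, and that its dyadic iteration gives the sharp rate.

\subsection{Notation and conventions}
Throughout, $X$ is a complex Hilbert space, $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, and $K=\sup_{t\ge0}\|T(t)\|$. The letter $B$ denotes a bounded operator commuting with the semigroup. It therefore leaves $\dom(A)$ invariant and commutes with $A$ there. We put
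\[
N(t)=\|T(t)B\|,\qquad\text{so that}\qquad N(t')\le KN(t)\quad (t'\ge t).
\]
Integrals of operators are taken in the strong sense. We write $f_1\sim f_2$ if $f_1/f_2\to1$ at infinity. Unnumbered constants $C,c>0$ may vary between occurrences.

\section{Preliminaries on regularly varying functions}\label{s.rv}

This section serves only to translate Theorem \ref{thm.main} into the language of \cite{BCT}. Let $\alpha>0$, and let $\ell$ be \emph{slowly varying}, that is, positive and measurable with $\ell(\lambda s)\sim\ell(s)$ for each $\lambda>0$. Put
\begin{equation}\label{Mk}
M(s)=\frac{s^\alpha}{\ell(s)},\qquad k(t)=\frac1{\ell(t^{1/\alpha})}.
\end{equation}
We use three standard facts \cite[Theorems 1.5.6, 1.5.12 and 1.5.13]{BGT}.
\begin{itemize}
\item For each $\gamma>0$ there is $s_0$ such that $\ell(R)\le 2(R/r)^\gamma\ell(r)$ whenever $s_0\le r\le R$.
\item $M$ has an \emph{asymptotic inverse} $M^{-1}$, with $M^{-1}(t)\to\infty$, $M(M^{-1}(t))\sim t$ and $M^{-1}(M(s))\sim s$.
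\item $k$ has a \emph{de Bruijn conjugate} $k^\#$. It is slowly varying, $tk^\#(t)\to\infty$, and $k^\#(t)\,k(tk^\#(t))\to1$.
\end{itemize}
The first fact gives \eqref{pi} for $r\ge s_0$, with $\delta=\alpha/2$. Only large arguments matter, so we make $M$ constant on $[1,s_0]$. Then \eqref{pi} holds as stated, with a larger $C_0$.

\begin{lemma}\label{lem.rv}
For $M$ as in \eqref{Mk}, condition \eqref{g} holds for $g=M^{-1}$ and for $g(t)=(tk^\#(t))^{1/\alpha}$. If $\ell$ is increasing, it also holds for $g(t)=(t\ell(t^{1/\alpha}))^{1/\alpha}$.
\end{lemma}

\begin{proof}
The first case is immediate. In the second, $M(g(t))=tk^\#(t)\,k(tk^\#(t))\sim t$. In the third, $g(t)\ge ct^{1/\alpha}$ for large $t$, so
\[
M(g(t))=t\,\frac{\ell(t^{1/\alpha})}{\ell(g(t))}\le t\,\frac{\ell(t^{1/\alpha})}{\ell(ct^{1/\alpha})}\sim t. \qedhere
\]
\end{proof}

If $\ell(s)=(\log s)^\beta$, substitution shows that one may take
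\begin{equation}\label{loginv}
M^{-1}(t)=\alpha^{-\beta/\alpha}\,t^{1/\alpha}(\log t)^{\beta/\alpha}.
\end{equation}

\section{A recursion for semigroup asymptotics}

\subsection{Transference from the generator to the semigroup}
The following lemma is the only place where the Hilbert space structure is used.

\begin{lemma}\label{lem.step}
Let $a,\varepsilon>0$, and assume that
\begin{equation}\label{H}
\|Bx\|\le a\|(is+A)Bx\|+\varepsilon\|x\|,\qquad s\in\R,\ x\in\dom(A).
\end{equation}
Then
\begin{equation}\label{rec}
N(t+\tau)\le\frac{\pi K^2a}{\tau}\,N(t)+K^3\varepsilon,\qquad t\ge0,\ \tau>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\dom(A)$ and $\chi(r)=\sin(\pi r/\tau)$. For $s\in\R$ put
\[
v(s)=\int_0^\tau e^{-isr}\chi(r)T(r)x\,\ud r,\qquad
w(s)=\int_0^\tau e^{-isr}\chi'(r)T(r)x\,\ud r .
\]
Since $A$ is closed, $v(s)\in\dom(A)$. The derivative of $r\mapsto e^{-isr}T(r)x$ is $-(is+A)e^{-isr}T(r)x$, and $\chi(0)=\chi(\tau)=0$. So integration by parts gives $(is+A)v(s)=w(s)$. By \eqref{H},
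\[
\|Bv(s)\|\le a\|Bw(s)\|+\varepsilon\|v(s)\|,\qquad s\in\R.
\]
Take $L^2$-norms in $s$. By the triangle inequality and Plancherel's theorem,
\[
\|\chi\,T(\cdot)Bx\|_2\le a\|\chi'\,T(\cdot)Bx\|_2+\varepsilon\|\chi\,T(\cdot)x\|_2,
\]
where $\|\cdot\|_2$ is the $L^2$-norm over $(0,\tau)$. On that interval,
\[
K^{-1}\|T(\tau)Bx\|\le\|T(r)Bx\|\le K\|Bx\|,\qquad \|T(r)x\|\le K\|x\|.
\]
Moreover $\|\chi'\|_2=(\pi/\tau)\|\chi\|_2$. Dividing by $\|\chi\|_2$, we obtain
\[
\|T(\tau)Bx\|\le\frac{\pi K^2a}{\tau}\|Bx\|+K^2\varepsilon\|x\|.
\]
By density this holds for all $x\in X$. Replacing $x$ by $T(t)x$ gives \eqref{rec}.
\end{proof}

\subsection{Iteration over dyadic scales}

\begin{proposition}\label{prop.iter}
Let $M:[1,\infty)\to(0,\infty)$ and $C_1>0$. Assume that
\begin{equation}\label{HR}
\|Bx\|\le C_1M(R)\,\|(is+A)Bx\|+\frac{C_1}{R}\|x\|
\end{equation}
for all $R\ge1$, $s\in\R$ and $x\in\dom(A)$. Put $C_2=\max(\|B\|,2K^3C_1)$.
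\begin{enumerate}[\rm(a)]
\item If $t_n=4\pi K^2C_1\sum_{j=1}^nM(2^j)$, then $N(t_n)\le C_22^{-n}$ for all $n\ge0$.
\item If $M$ has positive increase and $g$ satisfies \eqref{g}, then $N(t)=\O(1/g(t))$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $N(t_0)=\|B\|\le C_2$. For $n\ge1$, use \eqref{HR} with $R=2^n$, and apply Lemma \ref{lem.step} with $t=t_{n-1}$ and $\tau=t_n-t_{n-1}$. By induction,
\[
N(t_n)\le\tfrac14N(t_{n-1})+K^3C_12^{-n}\le\big(\tfrac12C_2+K^3C_1\big)2^{-n}\le C_22^{-n}.
\]

(b) By \eqref{pi} and \eqref{g}, there is $C_3\ge1$ such that, whenever $t$ is large and $2^n\le g(t)$,
\[
t_n\le 4\pi K^2C_1C_0\,M(g(t))\sum_{j=1}^n\Big(\frac{2^j}{g(t)}\Big)^{\delta}\le C_3\Big(\frac{2^n}{g(t)}\Big)^{\delta}t .
\]
For large $t$, choose $n\ge0$ with $2^n\le C_3^{-1/\delta}g(t)<2^{n+1}$. Then $t_n\le t$, so
\[
N(t)\le KN(t_n)\le KC_22^{-n}\le \frac{2KC_2C_3^{1/\delta}}{g(t)}. \qedhere
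\]
\end{proof}

\section{Singularity at infinity}

In this section $\sigma(A)\cap i\R=\emptyset$ and $B=A^{-1}$.

\subsection{Resolvent growth of positive increase}\label{ss.upper}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The resolvent is bounded on compact subsets of $i\R$, and $M(r)\le C_0M(R)$ for $1\le r\le R$. Hence there is $C_1\ge1$ such that, for all $R\ge1$,
\[
C_1M(R)\ge1\qquad\text{and}\qquad\sup_{|s|\le R}\|(is+A)^{-1}\|\le C_1M(R).
\]
So \eqref{HR} holds for $|s|\le R$, even without its last term. For $|s|>R$, the identity $isBx=(is+A)Bx-x$ gives
\[
\|Bx\|\le\frac1R\|(is+A)Bx\|+\frac1R\|x\|,
\]
and \eqref{HR} holds again. Now apply Proposition \ref{prop.iter}(b).
\end{proof}

\begin{remark}
The verification of \eqref{HR} works for every increasing resolvent bound $M$. Put $M_*(R)=\int_1^RM(r)\,\ud r/r$. Then $t_n\le CM_*(2^{n+1})$, so Proposition \ref{prop.iter}(a) gives, for some $c>0$,
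\[
\|T(t)A^{-1}\|=\O\big(1/M_*^{-1}(ct)\big),\qquad t\to\infty,
\]
with no regularity assumption on $M$. For logarithmic $M$ this is a bound of the form $e^{-c\sqrt t}$, which is the correct form by \cite[Example 5.2]{BCT}. Other estimates beyond positive increase are given in \cite[Section 4]{RSS}.
\end{remark}

\subsection{Regularly varying resolvent growth}
For the converse implications we follow the standard argument of \cite[Proposition 1.3]{BD}. For $x\in\dom(A)$, $s\in\R$ and $t\ge0$,
\begin{equation}\label{duh}
x-e^{-ist}T(t)x=\int_0^te^{-isr}T(r)(is+A)x\,\ud r,
\end{equation}
and therefore
\begin{equation}\label{conv}
\|x\|\le Kt\|(is+A)x\|+\|T(t)x\|.
\end{equation}
Neither formula needs any assumption on $\sigma(A)$.

\begin{corollary}\label{cor.rv}
Assume that $\sigma(A)\cap i\R=\emptyset$. Let $\alpha>0$, let $\ell$ be slowly varying, and define $M$ and $k$ by \eqref{Mk}. The following are equivalent:
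\begin{enumerate}[\rm(i)]
\item $\|(is+A)^{-1}\|=\O\big(|s|^\alpha/\ell(|s|)\big)$ as $|s|\to\infty$;
\item $\|T(t)A^{-1}\|=\O\big(1/M^{-1}(t)\big)$ as $t\to\infty$.
\end{enumerate}
They imply that
\begin{equation}\label{kest}
\|T(t)A^{-1}\|=\O\big((tk^\#(t))^{-1/\alpha}\big),\qquad t\to\infty,
\end{equation}
and, if $\ell$ is increasing, that
\begin{equation}\label{lest}
\|T(t)A^{-1}\|=\O\big((t\ell(t^{1/\alpha}))^{-1/\alpha}\big),\qquad t\to\infty.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{thm.main} and Lemma \ref{lem.rv}, (i) implies all the other statements.

Assume (ii), say $N(t)\le C/M^{-1}(t)$ for large $t$. For large $|s|$ put $t=M(4C|s|)$. Then $M^{-1}(t)\ge2C|s|$, so $N(t)\le1/(2|s|)$. Hence, for $x\in\dom(A)$,
\[
\|T(t)x\|\le N(t)\|Ax\|\le\frac1{2|s|}\|(is+A)x\|+\frac12\|x\|.
\]
Now \eqref{conv} gives $\|(is+A)^{-1}\|\le 2KM(4C|s|)+1/|s|=\O(M(|s|))$.
\end{proof}

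Theorem \ref{thm.log} is the case $\ell(s)=(\log s)^\beta$, by \eqref{loginv}. Estimate \eqref{lest} is \cite[Theorem 5.6]{BCT}, the implication (i)$\Rightarrow$(ii) contains \cite[Corollary 5.7]{BCT}, and \eqref{kest} is \cite[Theorem 5.12]{BCT} with $\varepsilon=0$.

\section{Singularities at zero and other points of the imaginary axis}\label{s.zero}

This section is not needed for Theorems \ref{thm.log} and \ref{thm.main}. It shows that other principal results of \cite{BCT} follow by changing $B$.

\subsection{Rates of decay}
The next theorem is essentially contained in \cite[Section 3]{RSS}. Its assumption $M(R)\ge cR$ is forced by the resolvent bound whenever $0\in\sigma(A)$.

\begin{theorem}\label{thm.zero}
Let $M$ have positive increase, with $M(R)\ge cR$ for $R\ge1$, and let $g$ satisfy \eqref{g}. Assume that $\sigma(A)\cap i\R\subset\{0\}$ and that $\|(is+A)^{-1}\|=\O(M(1/|s|))$ as $s\to0$.
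\begin{enumerate}[\rm(a)]
\item If $\|(is+A)^{-1}\|=\O(1)$ as $|s|\to\infty$, then
\[
\|T(t)A(I+A)^{-1}\|=\O(1/g(t)),\qquad t\to\infty.
\]
\item If $\|(is+A)^{-1}\|=\O(M(|s|))$ as $|s|\to\infty$, then
\[
\|T(t)A(I+A)^{-2}\|=\O(1/g(t)),\qquad t\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B=AD$, where $D=(I+A)^{-1}$ in (a) and $D=(I+A)^{-2}$ in (b). By Proposition \ref{prop.iter}(b) it suffices to verify \eqref{HR}. Let $R\ge1$.

For $1/R\le|s|\le R$, and in case (a) for all $|s|\ge1/R$, the resolvent is bounded by $CM(R)$, which gives \eqref{HR}. For $|s|<1/R$, put $\lambda=1/R$ and write
\[
Bx=(\lambda+A)^{-1}(is+A)Bx+(\lambda-is)A(\lambda+A)^{-1}Dx .
\]
Since $\|(\lambda+A)^{-1}\|\le KR$ and $\|A(\lambda+A)^{-1}\|\le1+K$,
\[
\|Bx\|\le KR\|(is+A)Bx\|+\frac{2(1+K)\|D\|}{R}\|x\|,
\]
and this gives \eqref{HR} because $R\le M(R)/c$. Finally, in case (b) the operator $AB$ is bounded, so for $|s|>R$ we obtain \eqref{HR} from $isBx=(is+A)Bx-ABx$.
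\end{proof}

With $M(R)=R^\gamma$, $\gamma\ge1$, part (b) gives the rate $t^{-1/\gamma}$ of \cite[Theorem 8.4]{BCT}. Part (a) and Lemma \ref{lem.rv} give \cite[Theorem 7.7]{BCT}. By \eqref{loginv}, the next corollary contains \cite[Theorem 1.5]{BCT}.

\begin{corollary}
Assume that $\sigma(A)\cap i\R\subset\{0\}$, and let $M$ be as in \eqref{Mk} with $\alpha>1$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\|(is+A)^{-1}\|$ is $\O(M(1/|s|))$ as $s\to0$ and $\O(1)$ as $|s|\to\infty$;
\item $\|T(t)A(I+A)^{-1}\|=\O(1/M^{-1}(t))$ as $t\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\alpha>1$, we have $M(R)\ge cR$. So (i) implies (ii) by Theorem \ref{thm.zero}(a).

For the converse we argue as in \cite[Theorem 6.10]{BCT}. Let $B=A(I+A)^{-1}$, and assume that $N(t)\le C/M^{-1}(t)$ for large $t$. For $x\in\dom(A)$,
\[
isx=(I+A)^{-1}(is+A)x-(1-is)Bx .
\]
Applying $T(t)$ and using \eqref{conv}, we find for $s\ne0$ that
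\[
\|(is+A)^{-1}\|\le2Kt+\frac{2K^2}{|s|}\qquad\text{whenever}\qquad|1-is|\,N(t)\le\frac{|s|}2 .
\]
For $|s|\ge1$ take a fixed $t$ with $N(t)\le1/3$. For small $|s|$ take $t=M(4C/|s|)$, so that $N(t)\le|s|/3$. This gives (i).
\end{proof}

\subsection{A Katznelson--Tzafriri theorem for measures}
The following was proved in \cite[Theorem 6.14]{BCT} under the further assumption that $i\sigma(-A)\cap\R$ is of spectral synthesis. Seifert \cite[Section 1]{Se} left open whether that assumption can be dropped, and we are not aware of an earlier answer. Averages like those in the proof were used by L\'eka \cite{Le} for powers of a single operator.

\begin{theorem}
Assume that $(is+A)^{-1}$ exists and is uniformly bounded for all sufficiently large $|s|$. Let $\mu$ be a finite complex measure on $[0,\infty)$, and assume that $\varphi(s):=\int e^{isr}\,\ud\mu(r)$ vanishes at every $s\in\R$ with $-is\in\sigma(A)$. Let $B=\int T(r)\,\ud\mu(r)$. Then $\|T(t)B\|\to0$ as $t\to\infty$.
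\end{theorem}

\begin{proof}
Let $\varepsilon>0$, and choose $h>0$ with $2K\int\min(r/h,1)\,\ud|\mu|(r)\le\varepsilon$. For $s\in\R$ put
\[
S=\frac1h\int_0^he^{-isq}T(q)\,\ud q .
\]
Then $\|S\|\le K$, and averaging \eqref{duh} over $t\in[0,h]$ gives
\[
\|y-Sy\|\le Kh\|(is+A)y\|,\qquad y\in\dom(A).
\]
A change of variable shows that $\|ST(r)-e^{isr}S\|\le2K\min(r/h,1)$. Integrating against $\mu$, we obtain $\|SB-\varphi(s)S\|\le\varepsilon$. Hence, if $|\varphi(s)|\le\varepsilon$,
\[
\|Bx\|\le Kh\|(is+A)Bx\|+(K+1)\varepsilon\|x\|,\qquad x\in\dom(A).
\]
On the closed set $\{s:|\varphi(s)|\ge\varepsilon\}$, the resolvent $(is+A)^{-1}$ exists and is uniformly bounded, by continuity and the assumption at infinity. So \eqref{H} holds for some $a$, with $(K+1)\varepsilon$ in place of $\varepsilon$. Taking $t=0$ in \eqref{rec} gives $\limsup_{\tau\to\infty}N(\tau)\le K^3(K+1)\varepsilon$, and $\varepsilon$ was arbitrary.
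\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} C.J.K. Batty, R. Chill and Yu. Tomilov, \emph{Fine scales of decay of operator semigroups}, J. Eur. Math. Soc. \textbf{18} (2016), 853--929.

\bibitem{BD} C.J.K. Batty and T. Duyckaerts, \emph{Non-uniform stability for bounded semi-groups on Banach spaces}, J. Evol. Equ. \textbf{8} (2008), 765--780.

\bibitem{BGT} N.H. Bingham, C.M. Goldie and J.L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BT} A. Borichev and Yu. Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. \textbf{347} (2010), 455--478.

\bibitem{BZ} N. Burq and M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. \textbf{17} (2004), 443--471.

\bibitem{CST} R. Chill, D. Seifert and Yu. Tomilov, \emph{Semi-uniform stability of operator semigroups and energy decay of damped waves}, Philos. Trans. Roy. Soc. A \textbf{378} (2020), 20190614.

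\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.

\bibitem{Le} Z. L\'eka, \emph{A Katznelson--Tzafriri type theorem in Hilbert spaces}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3763--3768.

\bibitem{Mi} L. Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. \textbf{218} (2005), 425--444.

\bibitem{Ph} K.D. Phung, \emph{Polynomial decay rate for the dissipative wave equation}, J. Differential Equations \textbf{240} (2007), 92--124.

\bibitem{RW} M. R\"ockner and F.-Y. Wang, \emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups}, J. Funct. Anal. \textbf{185} (2001), 564--603.

\bibitem{RSS} J. Rozendaal, D. Seifert and R. Stahn, \emph{Optimal rates of decay for operator semigroups on Hilbert spaces}, Adv. Math. \textbf{346} (2019), 359--388.

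\bibitem{Se} D. Seifert, \emph{A Katznelson--Tzafriri theorem for measures}, Integral Equations Operator Theory \textbf{81} (2015), 255--270.

\bibitem{Wei} D. Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. \textbf{64} (2021), 507--518.

\end{thebibliography}

\end{document}
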